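\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\dz}[1]{\langle #1\rangle}

\begin{document}

\title[The Bergman metric of a model domain]{On the size of the Bergman metric\\ of an arbitrary model domain in $\C^2$}
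\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the Bergman metric of the domain $\{\im w>F(z)\}$ at every point and in every direction. Here $F$ is any smooth subharmonic function on $\C$ that is not harmonic: no symmetry, doubling, convexity or type condition is imposed. The metric is comparable to that of a natural bidisc unless the Riesz mass of $F$ concentrates near one point, or in equal parts near two points. In those cases we find the sharp corrections.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $\mathcal C^\infty$-smooth subharmonic function on $\C$ that is not harmonic. The domains
\[
 \Omega_F:=\{(z,w)\in\C^2:\im w>F(z)\}
\]
are the standard models for weakly pseudoconvex boundary points in $\C^2$. We write $K_F$ for the Bergman kernel of $\Omega_F$ on the diagonal, and $ds_F^2(p;\xi)$ for the square of the Bergman length of the vector $\xi=(\xi_1,\xi_2)$ at $p$.

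Sharp estimates near points of finite type in $\C^2$ are due to Catlin \cite{Ca}, Nagel \emph{et al.} \cite{NRSW} and McNeal \cite{Mc}. For $\C$-convex domains of any type they are due to Nikolov \emph{et al.} \cite{NPZ}. For non-convex models of infinite type, Bharali \cite{Bh20}, improving on \cite{Bh10}, proved the following. Suppose that $F(z)=f(|z|)$, that $f$ vanishes to infinite order at $0$, and that $-1/\log f$ satisfies a doubling condition. Then, with $t=\im w$,
\begin{equation}\label{E:Bh}
 K_F(z,w)\asymp\frac1{f^{-1}(t)^2\,t^2},\qquad
 ds_F^2(z,w;\xi)\asymp\frac{|\xi_1|^2}{f^{-1}(t)^2}+\frac{|\xi_2|^2}{t^2}
\end{equation}
near the origin in each of the approach regions
\[
 \mathscr A_{\alpha,N}:=\{(z,w)\in\Omega_F:(|z|^2+|\re w|^2)^{1/2}<\alpha(\im w)^{1/N}\}.
\]
Jaiswal \cite{Ja2} extended \eqref{E:Bh} to wider regions and to sums of such profiles in $\C^n$. Exact limits for exponentially flat profiles were found by Kim--Lee \cite{KL}, Jaiswal \cite{Ja1,Ja3} and Shimogai \cite{Sh}. Kamimoto \cite{Ka} treats the kernel of some torus-invariant models of infinite type. These works rely on rotational symmetry, on a condition on the profile, and on a restriction on the approach. We shall remove all three for the domains $\Omega_F$.

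Fix $p=(z_0,w_0)\in\Omega_F$, and let $\widehat F(r)$ be the mean of $F$ on $\partial D(z_0,r)$. It is an unbounded increasing convex function of $\log r$. Define $R>0$ and $\delta>0$ by
\[
 \widehat F(R)=\im w_0,\qquad \delta:=\im w_0-\widehat F(R/2),
\]
and rescale:
\[
 F_p(\zeta):=\frac{F(z_0+R\zeta)-\widehat F(R/2)}\delta,\qquad
 d\mu:=\frac{\triangle F_p}{2\pi}\,dA,\qquad X:=\frac{\xi_1}R,\quad Y:=\frac{\xi_2}\delta .
\]
For a real function $u$ put $\lambda[u]:=\frac2\pi\int_0^{2\pi}u(\frac12e^{i\theta})e^{-i\theta}d\theta$. Thus $\lambda[\re H]=H'(0)$ for holomorphic $H$.

\begin{definition}
Let $|a|,|b|\le2$ and $\La\ge1$. Put $q(\zeta):=(\zeta-a)(\zeta-b)$, and call $\core:=\{|q|\le e^{-\La}\}$ the \emph{core}. The triple $(a,b,\La)$ is \emph{admissible at $p$} if
\begin{enumerate}[label=$(\roman*)$,leftmargin=28pt]
\item $\mu(\{e^{-\La}<|q|<e^\La\})\le1/\La$; and
\item when $\core$ is disconnected, the $\mu$-masses of its two components differ by at most $1/\La$.
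\end{enumerate}
We allow $a=b$. Let $\La_*=\La_*(p)$ be the supremum of $\La$ over all admissible triples, with $\La_*=1$ if there are none.
\end{definition}

The number $\La_*$ is finite, as we shall see in Section~\ref{SS:not}. The use of a long, almost empty annulus to measure a correction to a metric is modelled on the Beardon--Pommerenke estimate for the Poincar\'e metric \cite{BP}.

\begin{theorem}\label{T:conc}
There is an absolute constant $\La_0$ with the following property. Let $(a,b,\La)$ be admissible at $p$, with $\La\ge\max\{\La_0,\La_*/4\}$. Put $M:=\mu(\core)$, $c:=(a+b)/2$, and
\[
 L:=\min\Big\{\La,\,1+\log^+\frac1{|a-b|}\Big\},\qquad
 y:=\frac{Y-i\lambda\big[F_p-\tfrac M2\log|q|\big]X}M .
\]
Then, with absolute constants, $K_F(p)\asymp(R\delta L)^{-2}$ and
\begin{equation}\label{E:conc}
 ds_F^2(p;\xi)\asymp M^2|cX-iab\,y|^2+\frac{|y|^2}{L^2}+\frac{L^2}{\La^2}\,|X-icy|^2
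 \qquad\forall\xi\in\C^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:spread}
If $\La_*(p)\le\La_1$, then $K_F(p)\asymp(R\delta)^{-2}$ and
\[
 ds_F^2(p;\xi)\asymp|X|^2+\big|Y-i\lambda[F_p]X\big|^2\qquad\forall\xi\in\C^2,
\]
with constants that depend only on $\La_1$.
\end{theorem}

With $\La_1=\La_0$, the two theorems cover every $F$ and every $p\in\Omega_F$, and all constants are absolute. Those in Theorem~\ref{T:spread} come from a compactness argument and are not explicit. The kernel sees only the parameter $L$. The metric also sees the ratio $L/\La$, which is small when there are two clusters of nearly equal mass: see Example~\ref{Ex:two}.

For radial $F$ we obtain the correct form of \eqref{E:Bh} in the absence of any doubling condition. Given $f$ and $t>0$, write $m(r):=rf'(r)$, $\rho:=f^{-1}(t)$, $\delta_t:=t-f(\rho/2)$, and
\[
 \La_t:=\sup\{\La\ge1:m(e^\La\rho)-m(e^{-\La}\rho)\le\delta_t/\La\},\qquad \omega(t):=\delta_t\La_t,
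\]
where $\La_t=1$ if the set is empty.

\begin{corollary}\label{C:rad}
Let $F(z)=f(|z|)$ vanish to infinite order at $0$ and be positive elsewhere. For $(z,w)\in\mathscr A_{\alpha,N}$ with $t=\im w$ sufficiently small, we have, with absolute constants,
\[
 K_F(z,w)\asymp\frac1{f^{-1}(t)^2\omega(t)^2},\qquad
 ds_F^2(z,w;\xi)\asymp\frac{|\xi_1|^2}{f^{-1}(t)^2}+\frac{|\xi_2|^2}{\omega(t)^2}.
\]
One always has $\omega(t)\lesssim t$. The estimates \eqref{E:Bh} hold if and only if $\omega(t)\gtrsim t$ for small $t$. This is so whenever $f^{-1}(t)\le Cf^{-1}(t/2)$ for small $t$, and in particular under the hypothesis of \cite{Bh20}.
\end{corollary}

Section~\ref{S:ex} contains examples. In Section~\ref{S:pre} we describe the method and deduce Corollary~\ref{C:rad}. The main lemmas are in Section~\ref{S:lem}, and the theorems are proved in Sections~\ref{S:conc} and~\ref{S:spread}.

\section{Examples}\label{S:ex}

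In this section $r_j:=e^{-j^2}$ and $\eps_j:=e^{-j^3}$.

\begin{example}
A radial $F$, vanishing to infinite order at $0$, for which both estimates in \eqref{E:Bh} fail along the normal.
\end{example}

\noindent Let $m$ be increasing and equal to $\eps_j$ on $[2r_{j+1},r_j]$. On $[r_j,2r_j]$ let it be interpolated by rescalings of one fixed smooth step function. Put $f(r)=\int_0^rm(s)\,ds/s$. Then $F(z)=f(|z|)$ is smooth, subharmonic and flat at $0$. For $t=f(r_j)$ and large $j$ we have $\delta_t=\eps_j\log2$ and $\La_t=1$, whereas $t\ge2j\eps_j$. Hence $t/\omega(t)\to\infty$ along this sequence. \hfill$\blacktriangleleft$

\begin{example}\label{Ex:two}
Two models whose kernels are of the same size along a sequence of points, but whose metrics are not.
\end{example}

\noindent Let $\chi_j$ be a fixed radial bump function, rescaled to have integral $1$ and support of radius $r_je^{-j}$. For $k=1,2$ let $F$ be the logarithmic potential of
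\[
 \sum\nolimits_j\eps_j\big(\chi_j(z-r_j)+k\,\chi_j(z+r_j)\big).
\]
It is smooth, and $\triangle F$ is flat at $0$. Let $p_j$ be the point $(0,iv_j)$ at which $R=2r_j$. Then $\delta\asymp\eps_j$.

If $k=2$, condition $(ii)$ keeps $\La_*(p_j)$ bounded. If $k=1$ and $j$ is large, then $(\frac12,-\frac12,j)$ is admissible, and $\La_*(p_j)\le2j+O(1)$ because a core must contain most of both bumps. Here $L=1$ and $c=0$. Thus $K_F(p_j)\asymp(r_j\eps_j)^{-2}$ in both cases, but
\[
 \min_{\xi_2}ds_F^2\big(p_j;(1,\xi_2)\big)\asymp
 \begin{cases}r_j^{-2},&k=2,\\ j^{-2}r_j^{-2},&k=1.\end{cases}
\]
The second model degenerates in the tangential direction by an unbounded factor. \hfill$\blacktriangleleft$

\section{Preliminaries}\label{S:pre}

\subsection{Common notations}\label{SS:not}
We write $\dz{x}$ for the distance from $x\in\R$ to $\Z$, and $|S|$ for the Lebesgue measure of $S\subset\R$. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line.

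An affine map carries $(\Omega_F,p)$ to $(\Omega_{F_p},(0,i))$. So in proving the theorems we may assume that $F=F_p$ and $p=(0,i)$, and we then call $F$ \emph{normalised}. The means of $F$ on $|z|=\frac12$ and $|z|=1$ are then $0$ and $1$. By Jensen's formula $\int_{1/2}^1\mu(D(0,r))\,dr/r=1$, whence
\begin{equation}\label{E:mass}
 \mu(\overline\D)\ge\frac1{\log2},\qquad \mu(D(0,r))\le\frac1{\log(1/r)}\quad(\tfrac12\le r<1).
\end{equation}

Let $(a,b,\La)$ be admissible with $\La$ large. Put
\[
 d:=(a-b)^2/4,\qquad q_0:=q(0)=ab,\qquad q_*:=\max\{|a|,\tfrac12\}\max\{|b|,\tfrac12\}.
\]
Then $q=(z-c)^2-d$ and $|d|\lesssim e^{-2L}$. The core is disconnected precisely when $|d|>e^{-\La}$, and it lies within $e^{-\La/2}$ of $\{a,b\}$. By \eqref{E:mass}, it meets $\overline\D$ and $M\ge1$. Since $\mu$ has no atoms, this shows that $\La_*<\infty$. Moreover,
\begin{equation}\label{E:half}
 \mu\big(\overline D(a,3e^{-\La/2})\big)\ge M/3,\qquad \mu\big(\overline D(b,3e^{-\La/2})\big)\ge M/3 .
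\end{equation}
So, by \eqref{E:mass}, if $M>20$ then $|a|,|b|>3/4$ and $|q_0|=q_*$.

\subsection{On the method}
Let $\HH(\phi)$ be the space of entire functions $h$ with $\|h\|^2:=\int_\C|h|^2e^{-2\phi}dA<\infty$, and let $\HH_\tau:=\HH(\tau F)$.

\begin{result}[Haslinger \cite{Ha}]\label{R:Ha}
The Bergman space $A^2(\Omega_F)$ consists of the functions $f(z,w)=\int_0^\infty h_\tau(z)e^{i\tau w}d\tau$, where $h_\tau\in\HH_\tau$ depends measurably on $\tau$ and $\|f\|^2=\pi\int_0^\infty\|h_\tau\|^2\,d\tau/\tau$ is finite.
\end{result}

This is the Paley--Wiener theorem on the half-planes $\im w>F(z)$, together with the fact that the Fourier transform in $\re w$ commutes with $\partial/\partial\bar z$. No growth condition on $F$ is needed.

Let $\GG(\xi_0,X,Y)$ be the squared norm of the functional $f\mapsto(\xi_0f+X\partial_zf+Y\partial_wf)(p)$ on $A^2(\Omega_F)$. The classical extremal formulas say that
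\begin{equation}\label{E:extr}
 K_F(p)=\GG(1,0,0),\qquad K_F(p)\,ds_F^2\big(p;(X,Y)\big)=\min_{\xi_0\in\C}\GG(\xi_0,X,Y).
\end{equation}
For normalised $F$, Result~\ref{R:Ha} gives
\begin{equation}\label{E:G}
 \GG=\frac1\pi\int_0^\infty\|\ell_\tau\|^2\,\tau\,d\tau,\qquad
 \ell_\tau(h):=e^{-\tau}\big((\xi_0+i\tau Y)h(0)+Xh'(0)\big),
\end{equation}
where $\ell_\tau$ is viewed as a functional on $\HH_\tau$. We shall estimate the whole form $\GG$.

The upper bounds come from series expansions. For the lower bounds we must construct elements of $\HH_\tau$, although $\triangle F$ may vanish outside a few tiny discs. Instead of positivity of $\triangle F$, we use the fact that $\tau\mu(D)$ is not close to an integer for suitable discs $D$. The link between $\bar\partial$ and magnetic Schr\"odinger operators is due to Christ \cite{Ch} and Berndtsson \cite{Be}. The inequality on circles with non-integral flux is that of Laptev--Weidl \cite{LW}. Christ--Fu \cite{CF} exploited this Aharonov--Bohm effect on Hartogs domains. Here we use it to produce holomorphic functions (Lemma~\ref{L:res}), and we then show that enough frequencies $\tau$ are usable (Lemma~\ref{L:good}).

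\subsection{Relation to the main results in \cite{Bh20}}
We now deduce Corollary~\ref{C:rad} from the theorems. The function $u\mapsto t-f(e^{-u}\rho)$ is concave and increasing, and it vanishes at $0$. Hence, for $0<\theta<1$,
\begin{equation}\label{E:concave}
 \delta_t\ge\min\Big\{1,\frac{\log2}{\log(1/\theta)}\Big\}\big(t-f(\theta\rho)\big),
\end{equation}
and $t-f(\theta\rho)\asymp\delta_t$ for $0.4\le\theta\le0.6$. As $f(r)\le r$ for small $r$, taking $\theta=t/2$ gives $\delta_t\gtrsim t/\log(1/t)$.

If $1\le\La<\La_t$, then $m(e^{-\La}\rho)\ge m(\rho)-\delta_t\ge\delta_t/3$. Integrating, we get $t\ge\La\delta_t/3$ and $e^{1-\La}\ge f(e^{1-\La}\rho)\ge\delta_t/3$. Therefore $\omega(t)\lesssim t$ and $\La_t\lesssim\log(1/t)$.

Let $p=(z_0,w_0)\in\mathscr A_{\alpha,N}$. By flatness, $|z_0|/\rho=O(t^{1/(2N)})$. From $f(r-|z_0|)\le\widehat F(r)\le f(r+|z_0|)$ we get $R/\rho\to1$ and $\delta\asymp\delta_t$. Also $F_p$ is bounded by an absolute constant on $|\zeta|=\frac12$, so $\lambda[F_p]=O(1)$. The measure $\mu$ is rotation-invariant about $o:=-z_0/R$, and $|o|\La_t\to0$.

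Suppose $(a,b,\La)$ is admissible with $\La$ large. If $a$ or $b$ were farther than $100e^{-\La/2}$ from $o$, a rotation would carry one of the discs in \eqref{E:half} into $\{e^{-\La}<|q|<e^\La\}$, contradicting $(i)$. It follows that $(o,o,\La/2)$ is admissible. Hence $\La_*\asymp\La_t$.

If $\La_*\le4\La_0$, apply Theorem~\ref{T:spread}. Otherwise apply Theorem~\ref{T:conc} to a triple $(o,o,\La)$, for which $L=\La\asymp\La_t$ and $1\le M\le20$. In both cases $K_F\asymp(R\delta\La_t)^{-2}$ and $ds_F^2\asymp|X|^2+\La_t^{-2}|Y|^2$, as claimed.

Finally, if $f^{-1}(t)\le Cf^{-1}(t/2)$, then \eqref{E:concave} with $\theta=1/C$ gives $\omega(t)\ge\delta_t\gtrsim t$. The doubling condition of \cite{Bh20} implies this inequality for $f^{-1}$: see \cite[Section~5]{Bh20}. \hfill$\Box$

\section{Technical lemmas}\label{S:lem}

Let $\phi$ be smooth and subharmonic, let $d\nu=\triangle\phi\,dA/2\pi$, and let $\Gamma=\partial D(c,r)$ be a circle. Consider a family of circles $\partial D(a,e^s)$, $s\in S$, at a positive distance from $\Gamma$, where $S\subset\R$ is bounded and measurable. We assume that either all of them surround $\Gamma$ or none does. We call $(a,S)$ a \emph{reservoir of size $\beta$} if, for some $\eps>0$ with $|S|\eps^2\ge\beta$,
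\[
 \dz{\nu(D(a,e^s))+t}\ge\eps\qquad\forall s\in S,\ \forall t\in I.
\]
Here $I=[0,\beta]$ if the circles surround $\Gamma$, and $I=[-\beta,0]$ otherwise.

\begin{lemma}\label{L:res}
Suppose we are given one reservoir, or finitely many non-surrounding reservoirs lying in disjoint discs. Let $\beta_-$ and $\beta_+$ be the total sizes of those inside and outside $\Gamma$, and let $\beta=\beta_-+\beta_+$. Assume that all the radii, including $r$, lie in $[e^{-T},e^T]$, and that all the centres lie within $e^T$ of $c$. Let $\eta>0$, $\nu_0:=\nu(D(c,r))$, and
\[
 J:=\Z\cap[\nu_0-\beta_-+\eta,\ \nu_0+\beta_+-\eta].
\]
Then $\HH(\phi)$ has a subspace of dimension $\#J$ on which
\[
 \|h\|\le Ce^{C\beta(1+T)}\eta^{-1/2}\int_\Gamma|h|e^{-\phi}|dz|,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Let the reservoirs be $(a_i,S_i)$, with parameters $\beta_i,\eps_i$. Put
\[
 \psi(z):=\sum_i\frac{\beta_i}{|S_i|}\int_{S_i}\log\frac{\max\{|z-c|,r\}}{\max\{|z-a_i|,e^s\}}\,ds,\qquad\Phi:=\phi+\psi .
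\]
Since $|\psi|\le C\beta(1+T)$, it suffices to prove the estimate with $\Phi$ in place of $\phi$. The function $\Phi$ is $\mathcal C^{1,1}$ on each side of $\Gamma$. Off $\Gamma$ we have $\triangle\Phi\,dA=2\pi(d\nu-d\sigma)$, where $\sigma$ is carried by the reservoirs. In the coordinates $z=a_i+e^{s+i\theta}$,
\[
 2\pi\,d\sigma=(\beta_i/|S_i|)\,ds\,d\theta\le\eps_i^2\,ds\,d\theta\qquad(s\in S_i).
\]

On any circle, in such coordinates, consider the operator $\mathsf D:=-i\partial_\theta+\partial_s\Phi$. Its eigenfunctions can be taken of modulus one. Its spectrum is $\Z$ shifted by the flux $\frac1{2\pi}\int\partial_s\Phi\,d\theta$. On a circle of the $i$-th reservoir, this flux lies in $\nu(D(a_i,e^s))+I$. So $\int|\mathsf DU|^2d\theta\ge\eps_i^2\int|U|^2d\theta$ there. On the two sides of $\Gamma$ we get operators $\mathsf D_-$ (inner) and $\mathsf D_+=\mathsf D_-+\beta$ (outer). They have common eigenfunctions $e_k$, $k\in\Z$, with $|e_k|=1$ and
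\[
 \mathsf D_\pm e_k=(\nu_0\pm\beta_\pm-k)e_k.
\]

Let $u$ have compact support and be smooth up to $\Gamma$ from each side. Put $U:=ue^\Phi$, with boundary values $U_\pm=\sum u_k^\pm e_k$. Let $\nabla_1=\partial_x-i\Phi_y$ and $\nabla_2=\partial_y+i\Phi_x$. Then $2e^\Phi\partial_{\bar z}u=\nabla_1U+i\nabla_2U$, and integration by parts on each side gives
\begin{align*}
 4\int_{\C\setminus\Gamma}|\partial_{\bar z}u|^2e^{2\Phi}dA
 &=\int_{\C\setminus\Gamma}\big(|\nabla_1U|^2+|\nabla_2U|^2+|U|^2\triangle\Phi\big)dA\\
 &\qquad+\int_0^{2\pi}\big(\overline{U_+}\,\mathsf D_+U_+-\overline{U_-}\,\mathsf D_-U_-\big)d\theta .
\end{align*}
The angular part of $(|\nabla_1U|^2+|\nabla_2U|^2)dA$ is $|\mathsf DU|^2ds\,d\theta$. By the previous paragraph it absorbs $2\pi\int|U|^2d\sigma$, so the first integral on the right is non-negative. The second equals
\[
 2\pi\sum_k\big((\nu_0+\beta_+-k)|u_k^+|^2+(k-\nu_0+\beta_-)|u_k^-|^2\big).
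\]
Suppose that $U_+-U_-=\sum_{k\in J}t_ke_k$. The terms with $k\notin J$ equal $\beta|u_k^+|^2\ge0$, and those with $k\in J$ are at least $\eta|t_k|^2/2$. Hence
\begin{equation}\label{E:jump}
 \int_{\C\setminus\Gamma}|2\partial_{\bar z}u|^2e^{2\Phi}dA\ge\pi\eta|t|^2 .
\end{equation}

Define $\mathcal L_t(h):=\int_\Gamma he^{-\Phi}\sum_{k\in J}t_ke_k\,dz$ on $\HH(\Phi)$. By Stokes' theorem, $\mathcal L_t(h)$ equals $\int h\cdot2\partial_{\bar z}u\,dA$ up to a fixed unimodular factor, for any $u$ with the above jump. By Weyl's lemma, the annihilator of $\HH(\Phi)$ in $L^2(e^{2\Phi})$ is the closure of $\partial_{\bar z}\mathcal C_c^\infty(\C)$. So $\|\mathcal L_t\|^2$ is the infimum over such $u$ of the left side of \eqref{E:jump}. The Riesz representatives $h_t$ of the $\mathcal L_t$ therefore form a space of dimension $\#J$, and $\|h_t\|^2\ge\pi\eta|t|^2$. Finally,
\[
 \|h_t\|^2=\mathcal L_t(h_t)\le(\#J)^{1/2}|t|\int_\Gamma|h_t|e^{-\Phi}|dz|,\qquad \#J\le\beta+1 .\qedhere
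\]
\end{proof}

For the rest of this section, $F$ is normalised and $(a,b,\La)$ is as in Theorem~\ref{T:conc}. We use an absolute constant $M_*\ge20$, to be fixed in Section~\ref{S:conc}, and we take $\La_0$ large after that. Let $W:=\{|q|<e^\La\}$, which is simply connected.

\begin{lemma}\label{L:model}
There is a function $H$, holomorphic on $W$ if $M\le M_*$ and on $W\setminus\core$ if $M>M_*$, such that $E:=F-\frac M2\log|q|-\re H$ has the following properties.
\begin{enumerate}[label=$(\alph*)$,leftmargin=25pt]
\item $E\le\frac14$ on $\mathcal A:=\{|\log|q||<\La'\}$, where $\La'=\eps_0\La$ and $\eps_0\in(0,\frac18)$ is absolute.
\item $\int_0^{2\pi}e^{-\tau E(c+re^{i\theta})}d\theta\le C$ for $0<\tau\le4$ and $100\le r\le\La$.
\item $\re H(0)=-\frac M2\log q_*+O(1/\La)$ and $H'(0)=\lambda[F-\frac M2\log|q|]+O(1/\La)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $W$ we can write $F=\re H_1+U_0+E_1$, where $H_1$ is holomorphic and
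\[
 U_0(z)=\int_\core\log|z-\zeta|\,d\mu(\zeta),\qquad
 E_1(z)=\int_{W\setminus\core}\log\frac{|z-\zeta|}{\max\{1,|\zeta|\}}\,d\mu(\zeta).
\]
If $\core$ has two components, with masses $M_a$ and $M_b$, put $E_2:=\frac12(M_a-M_b)\log|(z-a)/(z-b)|$. Otherwise put $E_2:=0$. Comparing periods, we find that
\[
 U_0=\tfrac M2\log|q|+E_2+\re H_2\quad\text{off }\core,
\]
with $H_2$ holomorphic and $H_2(\infty)=0$. Take $H=H_1+H_2$ if $M>M_*$, and $H=H_1$ otherwise. In the latter case $|\re H_2|\le CMe^{-\La/4}\le1/\La$ where $|q|\ge e^{-\La/8}$, because the core lies within $e^{-\La/2}$ of $\{a,b\}$.

By admissibility, $E_1\le\La^{-1}\log(1+|z|)$ and $|E_2|\le C\La^{-1}(1+\log^+(1/|q|))$. This gives $(a)$. For $(b)$, the measure defining $\tau E_1$ has mass at most $\frac12$. Apply Jensen's inequality, noting that the mean of $(\max\{1,|\zeta|\}/|z-\zeta|)^{1/2}$ over $|z-c|=r$ is bounded uniformly in $\zeta$.

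In both cases $H$ is holomorphic near $\overline D(0,\frac12)$. The mean of $\log|z-\zeta|$ on $|z|=\frac12$ is $\log\max\{|\zeta|,\frac12\}$, and $\lambda[\log|\cdot-\zeta|]=-\bar\zeta/\max\{|\zeta|,\frac12\}^2$. Both are Lipschitz in $\zeta$. Hence the mean of $E$ on $|z|=\frac12$ and $\lambda[E]$ are $O(1/\La)$. Since the mean of $F$ on that circle is $0$, we get $(c)$.
\end{proof}

Put $\varphi_{2n}:=q^n$ and $\varphi_{2n+1}:=(z-c)q^n$. Let $h\in\HH_\tau$. The even part of $he^{-\tau H}$ about $c$ is a holomorphic function of $q$, and its odd part is $(z-c)$ times such a function. So, on the domain of $H$,
\[
 he^{-\tau H}=\sum_{k\in\Z}g_k\varphi_k,
\]
with $g_k=0$ for $k<0$ if $M\le M_*$. We write
\[
 x_k:=\tau M-k-1,\qquad L_k:=\begin{cases}L,&k\text{ even},\\ \La,&k\text{ odd}.\end{cases}
\]

\begin{lemma}\label{L:series}
We have $\sum_k|g_k|^2I_k\le e^{\tau/2}\|h\|^2$, where the numbers $I_k=I_k(\tau)$ satisfy:
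\begin{enumerate}[label=$(\alph*)$,leftmargin=25pt]
\item $I_k\gtrsim L_ke^{\kappa L_k|x_k|}$;
\item $I_k\gtrsim e^{\La'|x_k|/4}$ if $|x_k|\ge\frac12$, unless $k$ is even and $\frac12\le x_k<\frac32$;
\item $I_k\gtrsim\La L^2$ if $k$ is even and $x_k=1+O(1/\La)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:model}$(a)$, $e^{\tau/2}\|h\|^2\ge\int_{\mathcal A}|he^{-\tau H}|^2|q|^{-\tau M}dA$. The even and odd parts are orthogonal in this integral. Use $q$ as the variable: the map is two-to-one and $dA(q)=4|q+d|\,dA(z)$. Since $|q+d|\le|q|+|d|$, Parseval's identity gives the stated inequality with
\[
 I_k=\int_{-\La'}^{\La'}\frac{e^{(1-x_k)t}}{e^t+|d|}\,dt\quad(k\text{ even}),\qquad
 I_k=\int_{-\La'}^{\La'}e^{-x_kt}\,dt\quad(k\text{ odd}).
\]
Recall that $|d|\lesssim e^{-2L}$. For $(a)$, integrate over $|t|\le\eps_0L_k$. For $(b)$, integrate over a unit interval at the appropriate end of $[-\La',\La']$. For $(c)$, integrate over $[-\La',-\La'/2]$ to get $I_k\gtrsim\La/(|d|+e^{-\La'/2})$.
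\end{proof}

Let $N:=1$ if $M\le M_*$, and $N:=\lfloor M\rfloor$ otherwise. For $r\in\{100,\La\}$ put $\Gamma:=\partial D(c,r)$ and $M':=\mu(D(c,r))$, so that $M\le M'\le M+1/\La$. Call a pair $(k,x')$ \emph{good} if, for $\tau=(k+1+x')/M'$, there is an $h\in\HH_\tau$ with
\begin{equation}\label{E:good}
 \|h\|=1,\qquad\int_\Gamma|h|e^{-\tau F}|dz|\ge\kappa L_k^{-1/2}.
\end{equation}

\begin{lemma}\label{L:good}
There is an absolute $\pi_0>0$, independent of $M_*$, with the following property. In each of the cases below, good pairs fill a proportion at least $\pi_0$ of $\mathcal K\times[-\beta,\beta]$, for some $\beta\le\frac1{100}$ with $\beta\asymp1/L_k$.
\begin{enumerate}[label=$(\roman*)$,leftmargin=30pt]
\item $|d|\ge e^{-\La/2}$, $r=100$, and $\mathcal K=\{0,2,\dots,2N\}$. Here every pair with $\beta/4\le x'\le\beta/2$ is good.
\item $|d|<e^{-\La/2}$, $r=\La$, and $\mathcal K=\{0,2,\dots,2N-2\}$.
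\item $|d|<e^{-\La/2}$ or $|c|\le\frac14$; $r=\La$; and $\mathcal K=\{1,3,\dots,2N-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:res} with $\phi=\tau F$, so that $\nu_0=k+1+x'$. In all cases $\tau\le4$.

In case $(i)$, the discs about $a$ with radii between $|a-b|/4$ and $|a-b|/2$ have mass $M/2+O(1/\La)$. Their $\tau\mu$-mass is therefore within $\frac1{10}$ of $\frac12+\Z$. Their boundaries form a reservoir inside $\Gamma$ of size $\beta=1/(100L)$, with $\eps=\frac14$ and $T=L+O(1)$. For $\beta/4\le x'\le\beta/2$ and $\eta=\beta/4$ we have $k+1\in J$. This proves $(i)$.

Let $j=1$ in case $(ii)$ and $j=2$ in case $(iii)$. In both cases $L_k\asymp\La$, and $\core\subset D(0,1.6)$ because $\core$ meets $\overline\D$. Write $k+1=ju$. Then $u$ runs over $\mathcal U=\{1,3,\dots,2N-1\}$ or $\mathcal U=\{1,2,\dots,N\}$, respectively.

Let $\varrho\in\R$. Summing a geometric series shows that the mean of $\sin^2(\pi u\varrho)$ over $\mathcal U$ is at least $\kappa\min\{1,N\dz\varrho\}^2$. Each term is at most $C$ times this quantity. Since $N\asymp M'$, it follows that
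\begin{equation}\label{E:arith}
 \dz{u\varrho}\ge\kappa\min\{1,M'\dz\varrho\}\quad\text{for a proportion at least $\pi_1$ of }u\in\mathcal U,
\end{equation}
where $\pi_1>0$ does not depend on $M_*$.

\smallskip
\noindent\emph{Step 1: a dichotomy.} Put $\vartheta(a',s):=M'\dz{j\mu(D(a',e^s))/M'}$. We claim that one of the following holds.
\begin{itemize}[leftmargin=28pt]
\item[(A)] There are $|a'|\le10$, $S\subset[-100\La,2]$ and $\eps\in[\kappa/\La,1]$ such that $|S|\eps^2\ge\kappa/\La$ and $\vartheta(a',s)\ge\eps$ for $s\in S$.
\item[(B)] $\mu(D(c,e^{3\La}))\ge M'+1/(10\La)$.
\end{itemize}
Assume that (A) fails. Let $\mu'$ be the restriction of $\mu$ to $D(c,\La)$, and let $\epsilon:=1/(1000\La)$.

Take a smallest disc of $\mu'$-mass $M'/(2j)$, with radius $r_0$. It meets $\core$, and $r_0\le3$. Cover it by $100$ discs of radius $r_0/4$. One of them, with centre $a''$ say, has mass at least $M'/(200j)$. By minimality, $\vartheta(a'',s)\ge1/200$ for $r_0/4\le e^s<r_0$. As (A) fails, $r_0<e^{-99\La}$.

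Let $a'$ be the centre of the smallest disc. As (A) fails, $\vartheta(a',s)<\epsilon$ for some $s\in[-99\La,-98\La]$. The mass of $D_1:=D(a',e^s)$ is then within $\epsilon/j$ of a positive multiple of $M'/j$. If this multiple is $M'$, put $b':=a'$ and $D_2:=D_1$.

Otherwise $j=2$ and $|2\mu(D_1)-M'|<\epsilon$. Let $\mu''$ be the restriction of $\mu'$ to $\C\setminus D_1$. For a given centre and $s\ge-50\La$, the disc of radius $e^s$ either contains $D_1$ or misses it, except for $s$ in an interval of length $O(e^{-48\La})$. Outside this interval, replacing $\mu$ by $\mu''$ changes $\vartheta$ by at most $\epsilon$. So we may repeat the argument with $\mu''$, using $49\La$ and $48\La$ in place of $99\La$ and $98\La$. We get a disc $D_2$, with centre $b'$ and radius at most $e^{-48\La}$, such that $|\mu''(D_2)-M'/2|<\epsilon$.

In either case $\mu'$ has mass at most $2\epsilon$ outside $D_1\cup D_2$. Both discs meet $\core$, so $|a'|,|b'|\le2$. The core of the triple $(a',b',5\La)$ contains both discs. If it is disconnected, the masses of its components differ by at most $4\epsilon$. But this triple is not admissible, since $5\La>\La_*$. So it violates condition $(i)$ of the definition, and the excess mass must lie outside $D(c,\La)$. This gives (B).

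\smallskip
\noindent\emph{Step 2: alternative \textup{(A)}.} Let $\beta=\kappa'/\La$, with $\kappa'$ small. Apply \eqref{E:arith} with $\varrho=\varrho(s):=j\mu(D(a',e^s))/M'$. By Fubini's theorem, for a proportion at least $\pi_1/2$ of $u$, there is a set $S_u\subset S$ with $|S_u|\ge\pi_1|S|/2$ on which $\dz{u\varrho(s)}\ge\kappa\eps$. Now $|\tau\mu(D(a',e^s))-u\varrho(s)|\le|x'|$. So, if $\kappa'$ is small enough, $(a',S_u)$ is a reservoir inside $\Gamma$ of size $\beta$ whenever $\beta/4\le x'\le\beta/2$. Apply Lemma~\ref{L:res} with $\eta=\beta/4$ and $T=100\La$.

\smallskip
\noindent\emph{Step 3: alternative \textup{(B)}.} Again let $\beta=\kappa'/\La$, and take $x'=-t$ with $\beta/100\le t\le\beta$. For $s\ge3\La$ put $\varrho:=\mu(D(c,e^s))/M'$, so that $\varrho\ge1+1/(10\La M')$. Call $(u,t)$ \emph{favourable} for $s$ if $\dz{\varrho(ju-t)+t'}\ge t/10$ for all $0\le t'\le1.2t$. If it is not favourable, then
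\begin{equation}\label{E:bad}
 (\varrho-1.3)t<\varrho ju-n<(\varrho+0.1)t\quad\text{for some }n\in\Z .
\end{equation}
For each $s$, a fixed proportion of the pairs $(u,t)$ is favourable. Indeed:
\begin{itemize}[leftmargin=22pt]
\item If $\varrho\le1.4$, then $M'\dz{j\varrho}\ge1/(10\La)$. By \eqref{E:arith}, $\dz{uj\varrho}\ge2\beta$ for a proportion $\pi_1$ of $u$, and this excludes \eqref{E:bad}.
\item If $1.4<\varrho<1/(2\beta)$, then for each $u$ at most one $n$ can occur in \eqref{E:bad}. The unfavourable $t$ lie in an interval whose endpoints have ratio at most $15$. It misses $[\beta/2,\beta]$ or $[\beta/100,\beta/50]$.
\item If $\varrho\ge1/(2\beta)$, then $\varrho(ju-t)$ sweeps an interval of length at least $\frac14$ as $t$ runs over $[\beta/2,\beta]$. Only values within $2\beta$ of $\Z$ can be unfavourable, so half of these $t$ are favourable.
\end{itemize}
Apply Fubini's theorem over $3\La\le s\le3\La+C/\beta$, with $C$ large. A fixed proportion of the pairs $(u,t)$ is favourable for a set of $s$ of measure at least $120/t$. This set gives a surrounding reservoir of size $1.2t$, with $\eps=t/10$ and $T=O(\La)$. Apply Lemma~\ref{L:res} with $\eta=t/5$.
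\end{proof}

\section{The proof of Theorem~\ref{T:conc}}\label{S:conc}

Let $F$ be normalised. Until the last paragraph of this section, we define $y$ by $y:=(Y-iH'(0)X)/M$. Put
\[
 A:=\xi_0+iy,\qquad Z:=X-icy,\qquad B:=M(iq_0y-cX)=-M(cZ+idy).
\]
We shall prove that
\begin{equation}\label{E:Q}
 \GG\asymp\mathcal Q:=\frac{|A|^2+|B|^2}{L^2}+\frac{|y|^2}{L^4}+\frac{|Z|^2}{\La^2}.
\end{equation}

With the notation of Lemma~\ref{L:series},
\begin{equation}\label{E:ell}
 \ell_\tau(h)=e^{-\tau+\tau H(0)}\sum_kg_k\gamma_k,\qquad
 \gamma_k:=(\xi_0+i\tau My)\varphi_k(0)+X\varphi_k'(0).
\end{equation}
Put $P_n(x):=q_0^n(A+ixy)+2nq_0^{n-1}B/M$, where the last term is absent for $n=0$. A direct calculation gives
\[
 \gamma_{2n}=P_n(x_{2n}),\qquad\gamma_{2n+1}=q_0^nZ-cP_n(x_{2n+1}).
\]
We have $|q_0|\le q_*$ and $\frac14\le q_*\le4$. Negative $n$ occur only if $M>M_*$, and then $|q_0|=q_*$. Also $|n|/M\le1+\tau+|x_k|$ for $n=\lfloor k/2\rfloor$. Therefore
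\begin{equation}\label{E:gamma}
 q_*^{-\tau M/2}|\gamma_k|\lesssim(1+\tau)\,3^{|x_k|}\big(|A|+|B|+|x_ky|+\mathbf 1_{k\text{ odd}}|Z|\big).
\end{equation}

\smallskip
\noindent\emph{The upper bound.} Use part $(a)$ of Lemma~\ref{L:series} for $|x_k|\le2$, and part $(b)$ for $|x_k|>2$. This gives $9^{|x_k|}/I_k\lesssim L_k^{-1}e^{-\kappa L_k|x_k|}$. By \eqref{E:ell}, Lemma~\ref{L:model}$(c)$ and the Cauchy--Schwarz inequality,
\[
 \|\ell_\tau\|^2\lesssim(1+\tau)^2e^{-\tau}\sum_k\frac{e^{-\kappa L_k|x_k|}}{L_k}
 \big(|A|^2+|B|^2+x_k^2|y|^2+\mathbf 1_{k\text{ odd}}|Z|^2\big).
\]
For $\chi\ge0$, the function $\tau\mapsto\sum_k\chi(\tau M-k-1)$ has period $1/M\le1$ and mean $\int_\R\chi$. So \eqref{E:G} gives $\GG\lesssim\mathcal Q$.

\smallskip
\noindent\emph{The lower bound.} Put $\Sigma:=|A|+|B|+|y|+|Z|$. Let $(k,x')$ be a good pair from Lemma~\ref{L:good}, and let $h$ be as in \eqref{E:good}. Write $n=\lfloor k/2\rfloor$, and note that $x_k=x'+O(1/\La)$. By \eqref{E:good} and Lemma~\ref{L:model}$(b)$,
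\[
 L_k^{-1/2}\lesssim r\max_\Gamma|he^{-\tau H}|\,|q|^{-\tau M/2}\lesssim\sum_l|g_l|\max_\Gamma|q|^{-x_l/2}.
\]
On $\Gamma$ we have $r/2\le|q|^{1/2}\le2r$. The factor multiplying $|g_k|$ is bounded. If $k$ is odd, then $r=\La$, and Lemma~\ref{L:series}$(c)$ gives $|g_{k-1}|\lesssim\La^{-1/2}L^{-1}$; so the term $l=k-1$ is $O(\La^{-3/2})$. Lemma~\ref{L:series}$(b)$ applies to all the remaining indices $l$, and for these
\[
 \sum|g_l|(2\La)^{|x_l|}\lesssim e^{-\kappa\La}.
\]
We conclude that $|g_k|\gtrsim L_k^{-1/2}$.

Insert these bounds in \eqref{E:ell}, using \eqref{E:gamma} for the remaining indices. For odd $k$, note also that $\gamma_{k-1}=P_n(x_k)+iq_0^ny$ and that $|q_0^n|=q_*^n$, since $n=0$ if $M\le M_*$. We obtain
\begin{align}
 q_*^{-n}|P_n(x_k)|&\lesssim L^{1/2}\|\ell_\tau\|+e^{-\kappa\La}\Sigma&&(k\text{ even}),\label{E:even}\\
 |Z|&\lesssim\La^{1/2}\|\ell_\tau\|+|A|+\frac{|y|}L+\frac nM|B|+e^{-\kappa\La}\Sigma&&(k\text{ odd}).\label{E:odd}
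\end{align}

If $M>M_*$, discard the pairs with $k<\pi_0N/2$. For $M_*$ large, a proportion at least $\pi_0/2$ remains. In all cases we now have $\tau\gtrsim1$, and the good pairs correspond to a set of $\tau$ of measure $\asymp N/(ML_k)\asymp1/L_k$. By \eqref{E:G}, the mean of $\|\ell_\tau\|^2$ over the good pairs is $O(L_k\GG)$. So, by \eqref{E:even}, the mean of $q_*^{-2n}|P_n(x_k)|^2$ over the good pairs with even $k$ is $O(\mathcal R)$, where
\[
 \mathcal R:=L^2\GG+e^{-\kappa\La}\Sigma^2.
\]

Suppose that $M>M_*$. Then $q_0^{-n}P_n(x_k)=A+ix_ky+2nB/(Mq_0)$ is an affine function of $(k,x')$. Its maximum modulus on $\mathcal K\times[-\beta,\beta]$ is $\gtrsim|A|+|B|+|y|/L$. A non-zero affine function is less than $\theta$ times its maximum modulus on a proportion at most $C(\theta+1/N)$ of this set. We fix $M_*$ so large that $C/N<\pi_0/8$, and then take $\theta$ small. It follows that
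\begin{equation}\label{E:AB}
 |A|^2+L^{-2}|y|^2\lesssim\mathcal R,\qquad|B|^2\lesssim\mathcal R .
\end{equation}

Suppose that $M\le M_*$. The pairs with $k=0$ give the first inequality in \eqref{E:AB}, by the same argument in the single variable $x'$. If $|d|\ge e^{-\La/2}$, the pairs with $k=2$ give the second, because $P_1=q_0P_0+2B/M$.

Whenever case $(iii)$ of Lemma~\ref{L:good} applies, averaging \eqref{E:odd} now yields
\begin{equation}\label{E:Z}
 |Z|^2\lesssim\La^2\GG+\mathcal R\lesssim(\La/L)^2\mathcal R .
\end{equation}
Here we used that the term with $B$ in \eqref{E:odd} is absent when $M\le M_*$.

The cases left over follow from the identity $B=-M(cZ+idy)$ and the bound $|d|\lesssim1/L$. If $M\le M_*$ and $|d|<e^{-\La/2}$, then $L\asymp\La$, and \eqref{E:Z} gives $|B|^2\lesssim\mathcal R$. So \eqref{E:AB} always holds. If $|c|>\frac14$, then $|Z|\lesssim|B|+|y|/L$. So $|Z|^2\lesssim(\La/L)^2\mathcal R$ always holds.

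Altogether, $\mathcal Q\lesssim\GG+e^{-\kappa\La}\Sigma^2$. Since $\Sigma^2\lesssim\La^4\mathcal Q$, the last term can be absorbed once $\La_0$ is large. This proves \eqref{E:Q}.

By \eqref{E:extr} and \eqref{E:Q}, $K_F(p)\asymp L^{-2}$, and $ds_F^2\asymp|B|^2+L^{-2}|y|^2+(L/\La)^2|Z|^2$. It remains to pass to the $y$ of the theorem. By Lemma~\ref{L:model}$(c)$, this changes each of $B$, $y$ and $Z$ by $O(|X|/\La)$. With either choice of $y$,
\[
 |X|/\La\le(|Z|+2|y|)/\La\le(L/\La)|Z|+2|y|/L .
\]
The two resulting forms are thus comparable, which proves \eqref{E:conc}. \hfill$\Box$

\section{The proof of Theorem~\ref{T:spread}}\label{S:spread}

Let $F$ be normalised. After the shear $w\mapsto w-i\lambda[F]z$, we may assume that $\lambda[F]=0$. By \eqref{E:extr}, it suffices to prove that $\GG\asymp|\xi_0|^2+|X|^2+|Y|^2$.

On $D(0,\frac12)$ write $F=\re H_0+V$, where $\re H_0$ is the Poisson integral of $F$ and $V\le0$ is the Green potential. We may take $H_0(0)=H_0'(0)=0$. For $h\in\HH_\tau$ put $g:=he^{-\tau H_0}$. Then $g$ has the same $1$-jet at $0$ as $h$, and $\int_{D(0,1/2)}|g|^2dA\le\|h\|^2$. Hence
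\begin{equation}\label{E:crude}
 \|\ell_\tau\|\lesssim(1+\tau)e^{-\tau}(|\xi_0|+|X|+|Y|).
\end{equation}
This gives the upper bound. It does not use the hypothesis on $\La_*$.

Suppose that the lower bound fails. By \eqref{E:crude}, there are then a fixed vector $(\xi_0,X,Y)\ne0$ and normalised functions $F_n$, with $\lambda[F_n]=0$ and $\La_*\le\La_1$, such that $\GG_n(\xi_0,X,Y)\to0$. We pass to subsequences freely, and we write $\ell_{\tau_n}$ for the functional belonging to $F_n$ and $\tau_n$.

By \eqref{E:mass}, we may assume that $\mu_n\to\mu_\infty$ weakly on $D(0,\frac34)$ and that $V_n\to V_\infty$ in $L^1(D(0,\frac12))$. We may also assume that $\mu_n(D)$ converges in $[0,\infty]$ for every disc $D$ with rational centre and radius. Let $\mathcal S$ be the set of points such that this limit is positive for all such discs containing the point. Then $\mu_n\to0$ on compact subsets of $\C\setminus\mathcal S$, and $\mathcal S$ meets $\overline\D$. If $\mathcal S=\{a\}$, then $(a,a,2\La_1)$ would be admissible for large $n$. So $\mathcal S$ has at least two points.

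\medskip
\noindent\textbf{Case 1.} \emph{$\mu_\infty(\{0\})>0$.}

Fix a small $r>0$ and consider the points $p_n':=(0,i\widehat F_n(r))$. At $p_n'$ the radius $R$ is $r$. The height $\delta$ tends to a finite limit that is at least $\mu_\infty(\{0\})\log2$. Hence $(0,0,\La_0)$ is admissible at $p_n'$ if $r$ is small and $n$ is large. On the other hand, $\La_*(p_n')$ is bounded. Otherwise $\mathcal S\subset\overline D(0,2r)$, which is false for small $r$.

So \eqref{E:Q} applies at $p_n'$. The quantities $\La$, $M$ and $H'(0)$ occurring in it are bounded in $n$, the last because $\lambda[F_n]=0$ and the masses near $0$ are bounded. Thus the form $\GG_n'$ at $p_n'$, evaluated at our fixed vector, stays away from $0$.

However, $\GG_n'$ is given by the integral \eqref{E:G} for $\GG_n$ with the extra factor $e^{2\tau(1-\widehat F_n(r))}$. This factor is bounded in $n$ on bounded intervals of $\tau$. The tails of the integral are uniformly small, by \eqref{E:crude} applied at $p_n'$. Hence $\GG_n'\to0$, a contradiction.

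\medskip
In the remaining cases $\mu_\infty(\{0\})=0$, and we use the following.

\medskip
\noindent\textsc{Fact.} \emph{Let $\tau_n\to\tau>0$, $j\in\{1,2\}$ and $\beta>j$. Suppose that $\tau_nF_n$ has reservoirs of total size $\beta$, lying in fixed disjoint closed discs that avoid $0$, with radii bounded away from $0$. Then, along a subsequence, there are $h_n\in\HH(\tau_nF_n)$ of bounded norm such that $g_n:=h_ne^{-\tau_nH_{0,n}}$ converges on $D(0,\frac12)$ to a function $g$ with $g(0)\ne0$. If $j=2$, there is another such sequence with $g(0)=0\ne g'(0)$.}

\smallskip
To see this, take $\Gamma=\partial D(0,r)$, with $r$ so small that $D(0,3r)$ misses the reservoirs and $\tau_n\mu_n(D(0,3r))\le\frac14$. By Jensen's inequality, $e^{-2\tau_nV_n}$ is bounded in $L^1(\Gamma)$ and in $L^1(D(0,2r))$. Lemma~\ref{L:res}, in which $J\supset\{1,\dots,j\}$, gives $j$-dimensional subspaces on which $\|h\|\le C\max_\Gamma|he^{-\tau_nH_{0,n}}|$. Orthonormal bases of these yield $j$ linearly independent limit functions.

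If a limit $g\not\equiv0$ vanishes at $0$, then $h_n$ has a zero $z_n\to0$, by Hurwitz's theorem. The functions $h_n/(z-z_n)$ again have bounded norms, by the $L^1$ bound above. So $g/z$ is also a limit. Taking linear combinations and dividing repeatedly proves the Fact.

If, in addition, $\|\ell_{\tau_n}\|\to0$, then every such limit satisfies
\begin{equation}\label{E:kill}
 (\xi_0+i\tau Y)g(0)+Xg'(0)=0 .
\end{equation}
For $j=2$ this forces $X=0$ and $\xi_0+i\tau Y=0$. That is impossible once $\tau$ exceeds a certain $\tau_0\ge0$.

\medskip
\noindent\textbf{Case 2.} \emph{$\mu_\infty(\{0\})=0$ and $\mathcal S$ is infinite.}

Choose $a_1,\dots,a_{60}\in\mathcal S$ and $\rho>0$ such that the discs $\overline D(a_i,\rho)$ are disjoint and avoid $0$. Let $I:=[\log\rho-80,\log\rho]$. There is an $\epsilon>0$ such that $\mu_n(D(a_i,e^s))\ge\epsilon$ for all $i$, all $s\in I$ and all large $n$.

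Choose $\tau$ uniformly at random in $[\tau_0+1,\tau_0+1+10/\epsilon]$. For given $i$ and $s$, the fractional part of $\tau\mu_n(D(a_i,e^s))$ lies in $[0.3,0.9]$ with probability at least $\frac12$. So, for given $i$, with probability at least $\frac13$ this happens on a set of $s\in I$ of measure at least $20$. Such a set is a reservoir of size $0.2$, with $\eps=0.1$. With probability at least $\frac15$, there are at least $11$ such indices $i$.

Since $\GG_n\to0$, we can choose $\tau_n$ in this last event with $\|\ell_{\tau_n}\|\to0$. The Fact applies with $j=2$ and $\beta=2.2$, and we have a contradiction.

\medskip
\noindent\textbf{Case 3.} \emph{$\mu_\infty(\{0\})=0$ and $\mathcal S=\{a_1,\dots,a_k\}$, $k\ge2$.}

Here $0\notin\mathcal S$. Let $\mathbf M_n\in\R^k$ be the vector of $\mu_n$-masses of fixed small discs about the $a_i$. Its entries are bounded away from $0$, but they may be unbounded. Suppose that $\tau_n\to\tau$ and $\tau_n\mathbf M_n\to\alpha\in(0,1)^k$ modulo $\Z^k$. Each fixed annulus close to $a_i$ has mass tending to $0$. So a long enough annulus about $a_i$ is a reservoir of any prescribed size less than $\alpha_i$.

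We must find which $(\tau,\alpha)$ occur. Along a subsequence, the subgroups $\{(\tau,\tau\mathbf M_n):\tau\in\R\}$ of $\R\times(\R/\Z)^k$ converge in the sense of Kuratowski to a closed subgroup $\mathcal T$. Let $\mathbb G$ be the closure of the projection of $\mathcal T$ to the torus. We need three observations.
\begin{enumerate}[leftmargin=25pt]
\item \emph{Each $(\tau,\alpha)\in\mathcal T$ with $\tau>0$ is a limit of $(\tau_n,\tau_n\mathbf M_n)$ with $\|\ell_{\tau_n}\|\to0$.} By the pigeonhole principle, the set of $t\in[-\eta,\eta]$ for which $t\mathbf M_n$ is within $\eta$ of $\Z^k$ has measure at least $\kappa\eta^{k+1}$, uniformly in $n$. Since $\GG_n\to0$, any approximating sequence can be shifted by such $t$, with $\eta\to0$ slowly, so that $\|\ell_{\tau_n}\|\to0$.
\item \emph{For each $\tau_1$, the points of $\mathcal T$ with $\tau>\tau_1$ have dense projection in $\mathbb G$.} Indeed, $\mathcal T$ contains a point $(1,\alpha)$, and arbitrarily large multiples of $\alpha$ return close to $0$.
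\item \emph{$\mathbb G$ is the image of a rational subspace $\mathcal V\subset\R^k$ that contains a vector with positive entries, and $\operatorname{dist}(\mathbf M_n,\mathcal V)\to0$.} Let $\mathbf n\in\Z^k$. If $\mathbf n\cdot\mathbf M_n\to0$, then $\mathbf n$ annihilates $\mathbb G$. If not, the choice $\tau_n=1/(2\mathbf n\cdot\mathbf M_n)$ along a subsequence shows that it does not. So the annihilator of $\mathbb G$ is the saturated lattice $\{\mathbf n:\mathbf n\cdot\mathbf M_n\to0\}$, and we take for $\mathcal V$ its orthogonal complement. For large $n$, the projection of $\mathbf M_n$ to $\mathcal V$ has positive entries.
\end{enumerate}

Suppose that $k\ge3$. By (3), $\mathbb G$ meets $(0.9,1)^k$. By (1) and (2), the Fact applies with $j=2$, $\tau>\tau_0$ and $\|\ell_{\tau_n}\|\to0$. This is a contradiction.

So $k=2$. Let $\Delta:=\{\alpha\in(0,1)^2:\alpha_1+\alpha_2>1\}$, which meets $\mathbb G$ by (3). Take $(\tau,\alpha)\in\mathcal T$ with $\tau>0$ and $\alpha\in\Delta$, and take $\tau_n$ as in (1). The Fact with $j=1$ gives functions $h_n$ and a limit $g$ with $g(0)\ne0$. We shall identify $g$.

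On domains exhausting $\C\setminus\mathcal S$, we can write
\[
 F_n=\sum\nolimits_iM_{n,i}\log|z-a_i|+\re H_n+E_n .
\]
Here $H_n$ is holomorphic, and $E_n$ is subharmonic and tends to $0$ in $L^1_{\rm loc}$. The functions $h_ne^{-\tau_nH_n}\prod_i(z-a_i)^{-\lfloor\tau_nM_{n,i}\rfloor}$ form a normal family on $\C\setminus\mathcal S$. By Fatou's lemma, any limit $\tilde g$ satisfies
\[
 \int_\C|\tilde g|^2|z-a_1|^{-2\alpha_1}|z-a_2|^{-2\alpha_2}dA<\infty.
\]
Since $0<\alpha_i<1$, the function $\tilde g$ is entire, and then constant. Therefore $|g|e^{-\tau V_\infty}$ is a constant multiple of $\prod_i|z-a_i|^{-\alpha_i}$ near $0$, where $V_\infty$ is harmonic. Now \eqref{E:kill} becomes
\[
 \xi_0+X\Big(\frac{\alpha_1}{a_1}+\frac{\alpha_2}{a_2}\Big)+\tau\big(iY+2X\partial_zV_\infty(0)\big)=0 .
\]
By (2), $\tau$ can be arbitrarily large, so its coefficient vanishes. It follows that $X\ne0$, since otherwise $Y=\xi_0=0$. Hence $\alpha_1/a_1+\alpha_2/a_2$ is constant on $\mathbb G\cap\Delta$. In particular, $\mathbb G\cap\Delta$ lies in a line.

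This excludes $\mathcal V=\R^2$. So $\mathcal V$ is spanned by a pair $(n_1,n_2)$ of coprime positive integers. Then $\mathbb G\cap(0,1)^2$ consists of $n_1+n_2-1$ parallel segments, each of which meets $\Delta$. We conclude that $n_1=n_2=1$, and then that $a_1=-a_2$. By (3), $M_{n,1}-M_{n,2}\to0$. Also $|a_1|=|a_2|\le1$, because $\mathcal S$ meets $\overline\D$.

But then, for each sufficiently large $\La$, the triple $(a_1,a_2,\La)$ is admissible for all large $n$. This contradicts $\La_*\le\La_1$ and completes the proof. \hfill$\Box$

\end{document}
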